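# Injection from a slot into a free stream: Lipschitz walls, all injection angles, and a critical flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness, for every flux, of the plane two-fluid flow produced by injecting an ideal fluid from a slot into a free stream. The walls may be any Lipschitz curves whose tangent directions lie in an arc shorter than π, provided the main walls are parallel to the stream far away. The constant π cannot be increased. For straight slots the result covers all injection angles and all offsets. For curved walls a new regime appears: up to a critical flux the two fluids have a fixed Bernoulli jump and the film has infinite asymptotic thickness.

## 1. Introduction

### 1.1 Known results

A *straight slot* has the upstream wall $\{x\le0,\ y=0\}$, the downstream wall $\{x\ge a,\ y=b\}$, and two parallel sides of inclination $\theta$ ending at $(0,0)$ and $(a,b)$, where $a\sin\theta-b\cos\theta>0$. The main stream has unit speed, and the injected fluid has normalized flux $Q$. The fluids are separated by a vortex sheet issuing from the origin, with Bernoulli jump $\lambda$.

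Friedman [F1] solved the case $\theta=\pi/2$, $b=0$, and asked in [F2, p. 69] for an extension to more general geometries. The best result I know is that of Cheng and Du [CD], for straight slots with $0<\theta\le\pi/2$ and $b>0$. They prove that for each $Q>0$ there is a unique flow whose interface is a bounded increasing graph with prescribed behaviour at both ends. They also show that $\lambda(Q)$ is continuous and strictly increasing, that $\lambda(0+)\in(-1,0)$, and that $\lambda(Q)/Q^2$ has a positive limit. Recent work on one-phase jets [CG] and on contact discontinuities in nozzles [CDY, CYZ] concerns different configurations.

### 1.2 Setting

Write $z=(x,y)$, $e=(0,1)$ and $A=(0,0)$. Let $n,s:(-\infty,0]\to\mathbb R$ and $w:\mathbb R\to\mathbb R$ be Lipschitz, with
$$w<s\le n\ \text{ on }(-\infty,0],\qquad s(0)=n(0)=0 .$$
Their graphs $N,S,W$ are the walls. The main stream flows above $N$, and the slot lies between $S$ and $W$. Up to a rotation, the graph condition says that the oriented tangents of the walls lie in an arc shorter than $\pi$.

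The free stream has stream function $\ell(z)=(y-mx)/\sqrt{1+m^2}$. We assume that $\ell$ is constant on $N$ for large $-x$, and that $\ell=b$ on $W$ for large $x$. Nothing more is assumed about the slot, and the walls need not have tangents at $A$. Let $[m_-,m_+]$ be the smallest interval containing almost all slopes of $n,s,w$.

An *interface* is a Lipschitz function $k>w$ on $[0,\infty)$ with $k(0)=0$. Its graph over $x>0$ is $\Gamma$. Let $k_N$ and $k_S$ be its extensions by $n$ and $s$, and put
$$\Omega^+=\{y>k_N\},\qquad \Omega^-=\{w<y<k_S\}.$$

**Definition.** A *flow* with flux $Q>0$ consists of an interface $k$, a number $\lambda\in\mathbb R$ and a function $\psi\in C(\mathbb R^2)$ such that:

- $\psi=-Q$ on $\{y\le w\}$, and $\psi=0$ on $\{k_S\le y\le k_N\}$;
- $\psi$ is harmonic in $\Omega^\pm$ and bounded in $\Omega^-$, and $\psi=\ell+o(|z|)$ at infinity in $\Omega^+$;
- with $\psi^\pm=\max(\pm\psi,0)$, the nontangential limits satisfy
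$$|\nabla\psi^-|^2-|\nabla\psi^+|^2=\lambda\quad\text{a.e. on }\Gamma. \tag{1.1}$$

We do not assume monotonicity, smooth fit or finite film thickness. The solutions in [CD] are flows in this sense after rotating the axes by $\pi/4$.

### 1.3 New results

**Theorem A.** *For every $Q>0$ there is exactly one flow with flux $Q$. It has the following properties.*

1. *$\Gamma$ is analytic, $m_-\le k'\le m_+$, and $k'(x)\to m$ as $x\to\infty$. In both fluids, up to $\Gamma$, we have $\psi_y>0$. If $m_-<m_+$, then also $m_-<-\psi_x/\psi_y<m_+$ there.*
2. *The jump satisfies $\lambda(Q)\ge-1$. The film thickness $H(x)=\ell(x,k(x))-b$ tends to $Q/\sqrt{1+\lambda(Q)}\in(0,\infty]$.*
3. *The function $\lambda$ is continuous, and $\underline\lambda:=\lambda(0+)\in[-1,0)$. There is $Q_*\in[0,\infty)$ such that $\lambda=-1$ on $(0,Q_*]$ and $\lambda$ is strictly increasing on $(Q_*,\infty)$. The quotient $\lambda(Q)/Q^2$ increases strictly to a limit in $(0,\infty)$.*

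By part 1, $\Gamma$ is a Lipschitz graph in every coordinate system in which the walls are. Hence the flow does not depend on the choice of axes.

Part 3 also settles the problem with $\lambda$ prescribed. There is exactly one flow if $\lambda>\underline\lambda$, and none if $\lambda<\underline\lambda$. For $\lambda=\underline\lambda$ there is none if $Q_*=0$, and a continuum if $Q_*>0$. Both alternatives occur.

**Theorem B.**

1. *If $\ell\ge0$ on $N$, then $Q_*=0$.*
2. *If $\ell\le0$ on $N\cup W$ and $\ell\not\equiv0$ on $N$, then $Q_*>0$.*

Thus an arbitrarily small dent in the upstream wall of Friedman's configuration destroys all finite-thickness solutions of small flux.

**Corollary C.** *Consider a straight slot with any $\theta\in(0,\pi)$ and any $a,b\in\mathbb R$ such that $a\sin\theta-b\cos\theta>0$. For each $Q>0$ there is exactly one flow, and $\lambda(Q)>-1$. The velocity makes an angle in $(0,\theta)$ with the free stream. The interface is $C^1$ up to $A$, and leaves $A$ at the angle $0$, $\theta/2$ or $\theta$ according as $\lambda<0$, $\lambda=0$ or $\lambda>0$. Finally, $\underline\lambda=-1$ if and only if $b\le0$.*

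In particular, for $\theta>\pi/2$ and $\lambda>0$ the interface overhangs the upstream wall.

**Proposition D.** *For each $\varepsilon\in(0,\pi/4)$ there are polygonal walls, with tangent directions in an arc of length $\pi+\varepsilon$, for which at most one flux admits a solution. This holds even if $\Gamma$ may be any smooth curve issuing from $A$.*

The borderline case of an arc of length exactly $\pi$ is not treated here.

The proofs have three main ingredients. Conical obstacles at $A$ give a Lipschitz bound for the interface and make shooting in $\lambda$ possible. A boundary Harnack argument replaces smooth fit in the comparison of two flows. Carleman's method gives uniqueness when $\lambda=-1$. The variational approach and shooting in $\lambda$ come from [ACF, F1]. Comparison by sliding goes back to Lavrentiev, Gilbarg and Serrin, and is used in [CD].

## 2. Tools

### 2.1 Maximum principle

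We use the following Phragmén–Lindelöf principle, denoted **(MP)**. Let $h$ be harmonic in a plane open set, with $h\le0$ on its boundary. Then $h\le0$ if either $h$ is bounded and the complement contains a disc, or the set lies in a half-plane and $h^+=o(|z|)$.

Fix $C_0$ with $|\ell|\le C_0$ on $N$ and on $W\cap\{x\ge0\}$. Then $\Omega^+\subset\{\ell>-C_0\}$. By (MP), a flow has $\psi>0$ in $\Omega^+$ and $-Q<\psi<0$ in $\Omega^-$. It also satisfies
$$\psi^+\le(\ell+C_0)^+,\qquad \psi^+=\ell^++o(|z|)\quad\text{in }\mathbb R^2. \tag{2.1}$$
Suppose that the walls and $k$ have slopes in $[m_1,m_2]$. Applying (MP) to $\psi-\psi(\cdot+\xi)$ in $\Omega^+$ and in $\Omega^-\cap(\Omega^--\xi)$ gives
$$\psi(\cdot+\xi)\ge\psi\quad\text{for }\xi\in\mathcal C:=\{\xi_2>\max(m_1\xi_1,m_2\xi_1)\}. \tag{2.2}$$
In particular $\psi_y>0$ in $\Omega^\pm$. None of this uses (1.1).

### 2.2 One-sided functions

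Let $z_0=(x_0,y_0)$ lie on an $L$-Lipschitz graph. Call a continuous function $u$ *one-sided* if it is positive and harmonic on one side of the graph and zero on the other. Let $z_r=z_0\pm re$ lie on the positive side, and put
$$M(u,r)=\frac1r\int_{x_0}^{x_0+r}|\nabla u|^2\,dx .$$
Integrals in $dx$ are taken along the graph. Condition (1.1) gives
$$M(\psi^-,r)-M(\psi^+,r)=\lambda$$
at every point of $\Gamma$, and also at $A$.

We use the following standard facts [CS, Ch. 11; K]. Here $u$ is one-sided in $B_{Cr}(z_0)$, and the constants depend only on $L$.

- **(H1)** The function $u(z_0+r\,\cdot)/u(z_r)$ is bounded in $C^\gamma(B_1)$.
- **(H2)** If $h\ge0$ is harmonic in $\{u>0\}\cap B_{Cr}(z_0)$, then $h/u\ge c\,h(z_r)/u(z_r)$ in $\{u>0\}\cap B_r(z_0)$.
- **(H3)** The gradient has nontangential limits in $L^2_{\rm loc}$, and $\Delta u=|\nabla u|\,ds$ on the graph. For test functions $\zeta$, Rellich's identity holds, with the plus sign when $u>0$ above the graph:
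$$\iint\big(|\nabla u|^2\zeta_y-2u_y\nabla u\cdot\nabla\zeta\big)=\pm\int\zeta|\nabla u|^2dx .$$
- **(H4)** $M(u,r)\asymp u(z_r)^2/r^2\asymp r^{-2}\iint_{B_r(z_0)}|\nabla u|^2$.

Put $d=k-w$. At the point $(x,k(x))$, for a fixed small $c>0$,
$$M(\psi^-,c\,d(x))\asymp Q^2/d(x)^2 . \tag{2.3}$$
Indeed, $\psi^-\le Q$. Applying (H1) to $Q-\psi^-$ at $W$ and then using a Harnack chain gives $\psi^-(z_{cd})\ge c'Q$. Now use (H4). This estimate is local and does not use (1.1).

**Lemma 1.** *Let $u_j$ be locally uniformly bounded one-sided functions whose graphs are uniformly Lipschitz and converge. A subsequence converges locally uniformly to a function $u$ that is one-sided or zero. Moreover $\int_I|\nabla u_j|^2dx\to\int_I|\nabla u|^2dx$ for compact intervals $I$. In particular, (1.1) passes to limits.*

*Proof.* Uniform convergence follows from (H1). The identity $\iint\zeta|\nabla u|^2=\frac12\iint u^2\Delta\zeta$, valid for $u_j$ and for $u$, gives strong convergence in $H^1_{\rm loc}$. By (H3), the measures $|\nabla u_j|^2dx$ converge weakly to $|\nabla u|^2dx$, which has no atoms. ∎

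**Lemma 2.** *Let $u_1,u_2$ be one-sided near a common point $z_0$ of their graphs, with $\{u_1>0\}\subset\{u_2>0\}$. Put*
$$\sigma(r)=\inf_{\{u_1>0\}\cap B_r(z_0)}u_2/u_1,\qquad \sigma=\lim_{r\to0}\sigma(r).$$
*Then $\sigma\in(0,\infty]$ and $M(u_2,r)/M(u_1,r)\to\sigma^2$. If $\sigma<\infty$, then $\sup_{B_r(z_0)}|u_2-\sigma u_1|=o(u_1(z_r))$. If $u_2\ge u_1$, then either $\sigma>1$ or $u_2\equiv u_1$ near $z_0$.*

*Proof.* Positivity of $\sigma$ follows from (H2). Applying (H2) to $u_2-\sigma(Cr)u_1$ gives
$$\sigma(r)-\sigma(Cr)\ge c\Big(\frac{u_2(z_r)}{u_1(z_r)}-\sigma(Cr)\Big)\ge0 .$$
Hence $u_2(z_r)/u_1(z_r)\to\sigma$. If $\sigma=\infty$, the assertion about $M$ follows from (H4).

If $\sigma<\infty$, let $U_i$ be subsequential limits of $u_i(z_0+r\,\cdot)/u_1(z_r)$. Then $U_2\ge\sigma U_1$, with equality at the interior point $\pm e$. So equality holds in $\{U_1>0\}$. Thus $U_2$ vanishes on the graph belonging to $U_1$, the two graphs coincide, and $U_2\equiv\sigma U_1$. Together with Lemma 1, this gives both limit assertions.

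For the last assertion, apply the strong maximum principle and (H2) to $u_2-u_1$. ∎

### 2.3 Regularity

We quote three results. In the first two, $\phi$ is continuous, positive and harmonic above a Lipschitz graph, and nonpositive and harmonic below it. At each point $z_0$ where a disc touches the graph from one side, with unit normal $\nu$, it is assumed that
$$\phi(z)=\alpha\langle z-z_0,\nu\rangle^+-\beta\langle z-z_0,\nu\rangle^-+o(|z-z_0|),\qquad\alpha^2-\beta^2=1. \tag{2.4}$$
This makes $\phi$ a viscosity solution of the two-phase problem.

- **(R1)** The graph is $C^{1,\gamma}$ [C].
- **(R2)** Suppose that $\phi$ is Lipschitz in $B_1$ and that the graph lies within distance $\bar\delta(\operatorname{Lip}\phi)$ of a diameter. Then the graph is $C^{2,\gamma}$ in $B_{1/2}$, with a bound depending only on $\operatorname{Lip}\phi$ [DFS1, DFS2]. It is then analytic [KNS].
- **(R3)** If $u,v\ge0$ are continuous and subharmonic, $uv\equiv0$, and $u(0)=v(0)=0$, then $r^{-4}\iint_{B_r}|\nabla u|^2\iint_{B_r}|\nabla v|^2$ is nondecreasing in $r$ [ACF].

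A *local solution* is a function $\psi$ satisfying (1.1), such that $\psi^+$ and $\psi^-$ are one-sided above and below the same Lipschitz graph. When $\lambda<0$ we also allow $\psi^-\equiv0$.

**Lemma 3.** *The graph of a local solution is analytic. Suppose that $\lambda\ne0$ is fixed and that uniformly bounded local solutions in a fixed disc have uniformly Lipschitz graphs converging to a diameter. Then these graphs are eventually bounded in $C^{1,\gamma}$ near the centre.*

*Proof.* If $\lambda=0$, then $\psi$ is harmonic by (H3). Its zero set is a single arc, so $\nabla\psi\neq0$ there and the arc is analytic. Otherwise, by reflection and multiplication by a constant, we may take $\lambda=-1$.

Let a disc $B_\rho(z_*)$ touch the graph at $z_0$. Let $u$ be the one of $\psi^\pm$ belonging to the side of the disc, and let $v$ be the other. Put $g=\rho\log(\rho/|z-z_*|)$. Apply Lemma 2 to the pairs $(g^+,u)$ and $(v,g^-)$, omitting a function that is identically zero. It shows that $M(u,r)$ has a limit and that $M(v,r)$ has a finite limit. By (1.1) both limits are finite. The same lemma then gives (2.4); if the ratio for $(v,g^-)$ is infinite, then simply $v=o(|z-z_0|)$.

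By (R3) and (H4), the product $M(\psi^+,r)M(\psi^-,r)$ is locally bounded in terms of $\sup|\psi|$ and $L$. The factors differ by $1$, so each is bounded. By (H4) and interior gradient estimates, $\psi$ is locally Lipschitz, with the same dependence. Both assertions now follow from (R1) and (R2). ∎

The next argument is taken from [CD].

**Lemma 4.** *Let $\psi$ be a local solution with $\psi^-\not\equiv0$, and let $\tau$ be tangent to its graph at $z_0$. If $\partial_\tau\psi\ge0$ on both sides, then $\partial_\tau\psi\equiv0$ on both sides.*

*Proof.* Let $\nu$ be the upward normal at $z_0$, and let $q_\pm>0$ be the one-sided values of $\partial_\nu\psi$. Differentiating (1.1) along the graph gives
$$q_+\,\partial_\nu\partial_\tau\psi|_+=q_-\,\partial_\nu\partial_\tau\psi|_- .$$
Since $\partial_\tau\psi\ge0$ vanishes at $z_0$, the left side is nonnegative and the right side is nonpositive. Both therefore vanish, and Hopf's lemma applies. ∎

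**Lemma 5.** *Let $u$ be one-sided in the whole plane, with $u_y>0$ above the graph. Suppose that $|\nabla u|$ is a positive constant a.e. on the graph. Alternatively, suppose this only for $x>0$, and let the graph be a ray for $x\le0$. Then the graph is a line, and $u$ is affine above it.*

*Proof.* The function $\log(u_y+iu_x)$ is holomorphic, and its imaginary part $\vartheta$ is bounded. By Lemma 3 and the Cauchy–Riemann equations, $\partial_\nu\vartheta=0$ on the part of the graph where $|\nabla u|$ is assumed constant. Map the domain conformally onto a half-plane and reflect $\vartheta$ evenly across that part. We obtain a bounded harmonic function either on the plane, or on a slit plane with constant boundary values. It is therefore constant. ∎

## 3. The far field and comparison

**Lemma 6.** *Every flow has $\lambda\ge-1$ and $H(x)\to Q/\sqrt{1+\lambda}$.*

*Proof.* By (2.1) and Lemma 1, at $A$ we have $M(\psi^+,R)\to1$ as $R\to\infty$. Hence $\lambda\ge-1$.

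Fix $H_0>0$ and $\eta\in(0,1)$. Let $z_0=(x_0,k(x_0))$ with $x_0\to\infty$, and put $r=x_0/10$. In $B_{5r}(z_0)$ the wall is $\{\ell=b\}$, the interface is within $o(r)$ of it, and $\psi^+=\ell^++o(r)$.

Suppose that $H(x_0)\ge H_0$ along a sequence. Move the disc $B_r(z_0+t\nabla\ell)$ from $t=2r$ towards $z_0$ until it touches $\Gamma$. On this disc $\ell\ge b+H_0$. On the concentric circle of radius $(1-\eta)r$ we have $\psi^+\ge\eta r-o(r)$. In the annulus with radii $r$ and $r+H_0$, the function $\psi^-$ is subharmonic and at most $Q$, and it vanishes on the inner circle. Logarithmic barriers give, at the touching point,
$$|\nabla\psi^+|\ge\frac{\eta-o(1)}{|\log(1-\eta)|},\qquad |\nabla\psi^-|\le\frac Q{H_0}+o(1).$$
Letting $x_0\to\infty$ and then $\eta\to0$ yields $1+\lambda\le Q^2/H_0^2$.

Suppose instead that $H(x_0)\le H_0$ along a sequence. Touch $\Gamma$ from below in the same way. Now $\psi^-$ is superharmonic in the disc and equals $Q$ on the concentric disc of radius $r-H_0$. The subharmonic function $\psi^+$ vanishes on the disc and is at most $\eta r+o(r)$ on the circle of radius $(1+\eta)r$. At the touching point,
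$$|\nabla\psi^+|\le\frac{\eta+o(1)}{\log(1+\eta)},\qquad |\nabla\psi^-|\ge\frac Q{H_0}-o(1).$$
Hence $1+\lambda\ge Q^2/H_0^2$. The two implications prove the lemma. ∎

Multiplying $\psi$ by $U>0$ gives a *flow with speed $U$*. If such a flow has flux $Q$ and jump $\lambda$, its thickness tends to $Q/\sqrt{U^2+\lambda}$.

**Lemma 7.** *Consider two flows with $U_1\le U_2$, $Q_1\ge Q_2$ and $\lambda_1\le\lambda_2$. Let $t=\sup_{x\ge0}(k_2-k_1)\ge0$. If $t<\infty$, then $\psi_1(\cdot-te)\le\psi_2$. If the supremum is attained, the flows coincide. In particular, they coincide if $\lambda_2>-U_2^2$.*

*Proof.* Put $\phi=\psi_1(\cdot-te)$. Applying (MP) in $\Omega_1^++te$ and in $(\Omega_1^-+te)\cap\Omega_2^-$ gives $\phi^+\le\psi_2^+$ and $\psi_2^-\le\phi^-$.

At a contact point of the two interfaces, which we take to be $A$ if $t=0$,
$$\big[M(\psi_2^+,r)-M(\phi^+,r)\big]+\big[M(\phi^-,r)-M(\psi_2^-,r)\big]=\lambda_1-\lambda_2\le0 .$$
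By Lemma 2, each bracket is positive for small $r$ unless its two functions agree near that point. Hence both pairs agree there. By unique continuation, $\phi=\psi_2$ in $\Omega_1^++te$, which forces $t=0$ and $k_1=k_2$. Unique continuation in $\Omega^-$ then gives $\psi_1=\psi_2$.

If $\lambda_2>-U_2^2$, Lemma 6 gives $\limsup_{x\to\infty}(k_2-k_1)\le0$, so the supremum is attained. ∎

## 4. Existence

Fix $Q>0$, $m_1<m_-$ and $m_2>m_+$, and let $\mathcal C$ be the cone in (2.2).

**Step 1: a truncated problem.** For large $R$ put $T(x)=R+\min(m_1x,m_2x)$. For $x\ge0$ put
$$\underline k=\max(m_1x,\ w+1/R),\qquad \overline k=\max\big(\underline k,\ \min(m_2x,\ T-1)\big).$$
These interfaces have slopes in $[m_1,m_2]$. On an interval $[0,\delta]$ independent of $R$ they equal $m_1x$ and $m_2x$. The set
$$D=\{w<y<T\}\setminus\{x\le0,\ s\le y\le n\}$$
is bounded.

Let $\Psi$ satisfy all the conditions for a flow with interface $\underline k$, except (1.1). It is obtained by solving two Dirichlet problems with bounded data, for $\Psi-\ell$ above and for $\Psi$ below. It belongs to $H^1_{\rm loc}$, satisfies (2.2), and obeys
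$$(\ell-C_0-1)^+\le\Psi^+\le(\ell+C_0)^+.$$

Call $(k,\psi)$ *admissible* if:

- $\underline k\le k\le\overline k$, and $k$ has slopes in $[m_1-1,m_2+1]$;
- $\psi\in H^1_{\rm loc}(\mathbb R^2)$, and $\psi=\Psi$ off $D$;
- $\psi\ge0$ in $\{y>k_S\}$, and $\psi\le0$ in $\{y<k_N\}$.

For each $\lambda\in\mathbb R$, the direct method gives an admissible minimizer of
$$J=\iint_D|\nabla\psi|^2+\lambda\,|D\cap\{y<k_S\}| .$$
Given $k$, the minimizing $\psi$ is the harmonic extension of its boundary values in $D\cap\Omega^\pm$. These values are continuous, because $k=\underline k$ wherever $k>T-1$. Thus $\psi$ is continuous, positive in $\Omega^+$ and negative in $\Omega^-$. The maximum principle gives $-Q\le\psi\le\Psi$.

**Step 2: the minimizer is unique, has slopes in $[m_1,m_2]$, and satisfies (2.2).** Let $(k_1,\psi_1)$ and $(k_2,\psi_2)$ be minimizers, and let $\xi\in\mathcal C$. Put
$$\phi_1=\min(\psi_1,\psi_2(\cdot+\xi)),\qquad \phi_2=\max(\psi_1(\cdot-\xi),\psi_2).$$
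We check that both are admissible. Since $m_1x\le k_i\le m_2x$, for either extension $*\in\{N,S\}$ we have
$$k_{2,*}(x+\xi_1)-\xi_2<k_{1,*}(x)\quad\text{whenever }\min(x,x+\xi_1)\le0 .$$
Hence $\phi_1$ and $\phi_2$ satisfy the sign conditions with the original walls and with the interfaces
$$\tilde k_1=\max\big(k_1,\ k_{2,N}(\cdot+\xi_1)-\xi_2\big),\qquad \tilde k_2=\min\big(k_2,\ k_{1,N}(\cdot-\xi_1)+\xi_2\big).$$
These lie between the obstacles, because the obstacles have slopes in $[m_1,m_2]$. Below $W$ both functions equal $-Q$. On $\{y\ge T\}$ both equal $\Psi$: translation by $\xi$ maps this set into itself, $\psi_i\le\Psi$, and $\Psi$ satisfies (2.2).

The energy densities are merely exchanged between $E=\{\psi_1>\psi_2(\cdot+\xi)\}\subset D$ and $E+\xi\subset D$. Therefore $J(\phi_1)+J(\phi_2)=J(\psi_1)+J(\psi_2)$, and $\phi_2$ is a minimizer.

It follows that $\phi_2-\psi_2$ is harmonic in the connected set $\{w<y<\min(\tilde k_{2,S},T)\}$. It vanishes near $W$, so it vanishes throughout this set. This forces $\tilde k_2=k_2$ and $\phi_2=\psi_2$. Thus
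$$\psi_1\le\psi_2(\cdot+\xi),\qquad k_2(x+\xi_1)\le k_1(x)+\xi_2\quad(x,\ x+\xi_1\ge0).$$
Letting $\xi\to0$ and exchanging the indices gives uniqueness. The other two claims follow by taking the minimizers equal.

By compactness and uniqueness, the minimizer $(k_\lambda,\psi_\lambda)$ depends continuously on $\lambda$.

**Step 3: shooting.** Let $\chi\ge0$ be smooth and compactly supported in $\{k<\overline k\}$. By Step 2 the slope constraint is inactive, so $k+t\chi$ is allowed for small $t>0$. Transport $\psi$ by $z\mapsto z+t\zeta(z)e$, where $\zeta\in C_c^\infty(D\cap\{x>0\})$ equals $\chi(x)$ near $\Gamma$, and use (H3). Do the same with $-\chi$ on $\{k>\underline k\}$. We obtain, almost everywhere,
$$|\nabla\psi^-|^2-|\nabla\psi^+|^2\le\lambda\ \text{ on }\{k<\overline k\},\qquad |\nabla\psi^-|^2-|\nabla\psi^+|^2\ge\lambda\ \text{ on }\{k>\underline k\}. \tag{4.1}$$

For $i=1,2$, let $\Lambda_i$ be the set of $\lambda$ for which $k_\lambda(x)=m_ix$ at some $x>0$. By the slope bound, $k_\lambda$ then equals $m_ix$ on an initial interval. So $\Lambda_1\cap\Lambda_2=\emptyset$. Averaging (4.1) over a small fixed interval at $A$ and using (H4) gives
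$$\lambda\notin\Lambda_1\ \Rightarrow\ \lambda\le CQ^2,\qquad \lambda\notin\Lambda_2\ \Rightarrow\ \lambda\ge-C,$$
with $C$ independent of $R$. In particular, both sets are nonempty.

Both sets are also open. Suppose that $\lambda_j\notin\Lambda_i$ and $\lambda_j\to\lambda\in\Lambda_i$. Choose a compact interval in $(0,\delta)$ on which $k_\lambda=m_ix$. For large $j$, the interface $k_{\lambda_j}$ touches neither obstacle there. By (4.1) and Lemma 1, $\psi_\lambda$ satisfies (1.1) on this straight segment. One of the segment's tangent vectors $\tau$ lies in $\overline{\mathcal C}$, so $\partial_\tau\psi_\lambda\ge0$. By Lemma 4, $\partial_\tau\psi_\lambda\equiv0$ in $D\cap\Omega^-$. Then part of $W$ has slope $m_i$, which is false.

Since $\mathbb R$ is connected, there is $\lambda_R\notin\Lambda_1\cup\Lambda_2$, and $-C\le\lambda_R\le CQ^2$. Denote its minimizer by $(k_R,\psi_R)$. On any fixed bounded interval, for large $R$, it satisfies (1.1) wherever $k_R>w+1/R$.

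**Step 4: a lower bound.** If $\lambda>-1$, the minimizer satisfies
$$\psi^+\ge\ell-h,\qquad h=C_0+1+Q/\mu,\quad\mu=\sqrt{1+\lambda}. \tag{4.2}$$
To see this, put $\Phi=\max\{-Q,\ (\ell-h)^+-\mu(\ell-h)^-\}$. Then $\Phi\le\Psi$, and $\max(\psi,\Phi)$ is admissible.

Let $B(t)=t^+-\mu t^-$. Almost everywhere on $E=\{\Phi>\psi\}\subset D$,
$$|\nabla\psi|^2+\lambda\mathbf 1_{\{\psi<0\}}+1\ge2\nabla\ell\cdot\nabla B(\psi).$$
Equality holds with $\Phi$ in place of $\psi$, because $\Phi>-Q$ on $E$. The two right-hand sides have the same integral over $E$, since $(B(\Phi)-B(\psi))^+$ has compact support. Thus $\max(\psi,\Phi)$ is a minimizer, and uniqueness gives $\psi\ge\Phi$.

**Step 5: the limit.** Along a sequence $R\to\infty$ we have $\lambda_R\to\lambda$, and $k_R\to k\ge w$ and $\psi_R^+\to\psi^+$ locally uniformly. Also $\psi_R^-\to\psi^-$ away from contact points of $k$ and $w$. By Lemma 1, (1.1) holds on $\{k>w\}$.

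Suppose that $x_1>0$ is the first contact point. Apply (2.3) and (H4) at $x<x_1$ with $r=c\,d(x)$, where $c$ is so small that $x+r<x_1$. This gives
$$Q^2\le C\big(\psi^+(z_r)^2+|\lambda|r^2\big).$$
The right side tends to $0$ as $x\to x_1$, a contradiction. So $k>w$.

It remains to check the condition at infinity. We have $\psi^+\le(\ell+C_0)^+$. If $\lambda>-1$, then (4.2) passes to the limit and the condition holds.

If $\lambda\le-1$, then $\psi^+\not\equiv0$ by (1.1). Let $U=\sup\psi^+/(\ell+C_0)\in(0,1]$, the supremum being over $\{\ell>-C_0\}$. In that half-plane, $g=U(\ell+C_0)-\psi^+$ is nonnegative and superharmonic. Suppose that a locally uniform limit of $\psi^+(R_j\,\cdot)/R_j$, with $R_j\to\infty$, differs from $U\ell^+$. Then $g\ge cR_j$ on the dilates by $R_j$ of a fixed closed disc in $\{\ell>0\}$. Comparison with the Green function of the half-plane gives $g\ge c'(\ell+C_0)$ in $B_{R_j}$, and hence everywhere. This contradicts the definition of $U$.

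Thus $\psi^+=U\ell^++o(|z|)$, and $\psi$ is a flow with speed $U$. Lemma 6 gives $\lambda\ge-U^2\ge-1$. So $\lambda=-1$ and $U=1$.

This proves existence. The constructed flow satisfies (4.2) when $\lambda>-1$, and its interface has slopes in $[m_1,m_2]$.

## 5. Uniqueness

By Lemmas 6 and 7, two flows with the same flux coincide unless both have $\lambda=-1$. In that case their films are unbounded, and sliding need not produce a contact point.

**Lemma 8.** *Let $\lambda=-1$. Then $\nabla\psi\to\nabla\ell$ uniformly as $|z|\to\infty$ in $\Omega^+$, and $d(x)\nabla\psi\to Q(-m,1)$ uniformly as $x\to+\infty$ in $\Omega^-$.*

*Proof.* We know that $d(x)\to\infty$ and $d(x)=o(x)$. Let $x_j\to\infty$, $z_j=(x_j,k(x_j))$, $d_j=d(x_j)$, and $\psi_j=\psi(z_j+d_j\,\cdot)/d_j$.

For fixed $K$, cover $[x_j-Kd_j,\ x_j+Kd_j]$ by consecutive intervals $[x,x+c\,d(x)]$. By (2.3), the mean of $|\nabla\psi^-|^2$ over this interval tends to $0$. So $|\nabla\psi_j^+|^2\to1$ in $L^1_{\rm loc}(dx)$.

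By (H1), (H4) and Lemmas 1 and 5, a subsequence of $\psi_j^+$ converges to the positive part of a linear function with unit gradient. Its zero line lies above the rescaled wall $y=mx-1$, so the limit is $\ell^+$. In the lower fluid, $d_j\psi_j$ converges to the bounded solution $Q(y-mx)$ in the limiting strip. By Lemma 3 and Schauder estimates, the gradients converge up to the boundary near $x=0$. This proves the second assertion, and the first along $\Gamma$.

Along $N$, the first assertion follows from odd reflection and (2.1). Finally, $(1+\psi_y+i\psi_x)^{-1}$ is bounded and holomorphic in $\Omega^+$, with the same limit along both ends of the boundary. By Lindelöf's theorem it has this limit uniformly. ∎

Suppose now that $\psi_1\neq\psi_2$ are flows with flux $Q$ and $\lambda=-1$. By Lemma 7, both $\sup(k_1-k_2)$ and $\sup(k_2-k_1)$ are positive.

**Height functions.** We use the classical von Mises variables, also used in [CG]. On
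$$\Sigma=\{p>0\}\cup\{x>0,\ -Q<p\le0\}$$
define $Y_i$ by $\psi_i(x,Y_i(x,p))=p$, and put $Z=Y_1-Y_2$. This function is continuous on $\overline\Sigma$, and it is smooth up to $\{p=0,\ x>0\}$ from each side. It vanishes on $\partial\Sigma$, except possibly on the open segment $I=\{0\}\times(-Q,0)$.

We claim that $\max_{\overline I}Z<t:=\sup(k_1-k_2)$. We may assume $t<\infty$. Then $\psi_2(\cdot-te)\le\psi_1$ by Lemma 7. The inequality is strict in $\{w+t<y<k_{1,S}\}$ by the strong maximum principle, because it is strict on the lower boundary of each component. So $Z<t$ on $I$. Since $Z=0$ at the endpoints of $I$, the claim follows.

The same argument applies to $-Z$. Hence there are $t_1,t_2>0$ such that
$$h_1=(Z-t_1)^+,\qquad h_2=(-Z-t_2)^+$$
are both nonzero and vanish in a neighbourhood of $\partial\Sigma$. Their supports are disjoint.

Write $V_i=(u_i,v_i)=(\partial_y\psi_i,-\partial_x\psi_i)$, evaluated at $(x,Y_i(x,p))$. Let $F(\alpha,\beta)=(1+\alpha^2)/(2\beta)$. Then
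$$\nabla Y_i=(v_i/u_i,\ 1/u_i),\qquad DF(\nabla Y_i)=(v_i,\ -|V_i|^2/2).$$
The last field is divergence free for $p\ne0$, by irrotationality. The two flows have the same jump in (1.1). Therefore $G=DF(\nabla Y_1)-DF(\nabla Y_2)$ is divergence free in all of $\Sigma$. Direct computation gives
$$G\cdot\nabla Z=\tfrac12\big(u_1^{-1}+u_2^{-1}\big)|V_1-V_2|^2 . \tag{5.1}$$

Let $m=\tan\omega$ with $|\omega|<\pi/2$. By Lemma 8, at infinity in $\{p>0\}$,
$$G=\left[\cos\omega\begin{pmatrix}1&-\sin\omega\\-\sin\omega&1\end{pmatrix}+o(1)\right]\nabla Z .$$
Replace $x$ by $X=(x+p^+\sin\omega)/\cos\omega$, and replace $G$ by $(G\cdot\nabla X,\ G_2)$. This bi-Lipschitz change has constant Jacobian. It preserves $\Sigma$, the equation $\operatorname{div}G=0$, and (5.1). In the new variables,
$$G=(\cos\omega\,\mathrm{Id}+o(1))\nabla Z\quad(p>0),\qquad G_1=\frac{v_1-v_2}{\cos\omega}\quad(p<0). \tag{5.2}$$

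**Growth of energy.** Let $\Sigma_r$ be the union of the upper half-disc of radius $r$ and the rectangle $(0,r)\times(-Q,0]$. Put
$$E_j(r)=\iint_{\Sigma_r\cap\{h_j>0\}}G\cdot\nabla Z .$$
By (5.1) and Lemma 8, for large $r$,
$$0<E_j(r)\le Cr^2. \tag{5.3}$$
The outer boundary of $\Sigma_r$ consists of a semicircle and a vertical segment. Let $a_j$ and $b_j$ be the integrals of $\mathbf 1_{\{h_j>0\}}G\cdot\nabla Z$ over these two pieces. For a.e. $r$ we have $E_j'=a_j+b_j$, and testing $\operatorname{div}G=0$ with $h_j$ gives
$$E_j\le\int_{\partial\Sigma_r}h_j|G\cdot\nu| .$$

On the segment, $u_i\asymp1/d_i$ with $d_i=k_i-w=o(r)$. Thus $|Z_p|\le Cd_1d_2|V_1-V_2|$. Since $h_j=0$ at $p=-Q$,
$$\int h_j|G_1|\,dp\le Cd_1d_2\Big(\int_{\{h_j>0\}}|V_1-V_2|\,dp\Big)^2\le C\frac{d_1d_2}{d_1+d_2}\,b_j=o(r)\,b_j .$$

On the semicircle, let $\varphi$ be the polar angle, and let $\theta_j$ be the angular measure of $\{h_j>0\}$. Then $\theta_1+\theta_2\le\pi$. Both $h_j$ vanish at $\varphi=\pi$, and at least one vanishes at $\varphi=0$. For that one put $\gamma_j=\min(3,\pi/\theta_j)$. For the other put $\gamma_j=\min(3,\pi/(2\theta_j))$. The Cauchy–Schwarz inequality gives
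$$\gamma_1+\gamma_2\ge(1+2^{-1/2})^2>2.9 .$$
Wirtinger's inequality gives $\gamma_j^2\int h_j^2\,d\varphi\le\int(\partial_\varphi h_j)^2d\varphi$. Combine it with (5.2) and with
$$h_j|\partial_rh_j|\le\frac r{2\gamma_j}\big((\partial_rh_j)^2+\gamma_j^2h_j^2/r^2\big).$$
This shows that the semicircle contributes at most $(1+o(1))\,r a_j/(2\gamma_j)$.

Since $\gamma_j\le3$, the two estimates give $E_j\le(1+o(1))\,rE_j'/(2\gamma_j)$. Hence $r(\log E_1E_2)'\ge5$ for a.e. large $r$, and $E_1E_2\ge cr^5$. This contradicts (5.3) and proves uniqueness.

## 6. Completion of the proof of Theorem A

Part 2 is Lemma 6.

**Part 1.** Analyticity is Lemma 3. By uniqueness, we may let $m_1\uparrow m_-$ and $m_2\downarrow m_+$ in Section 4. This gives $m_-\le k'\le m_+$. Hopf's lemma gives $\psi_y>0$ up to $\Gamma$.

By (2.2), $\partial_\tau\psi\ge0$ for $\tau=(1,m_+)$ and for $\tau=-(1,m_-)$. Suppose that equality holds at a point of either fluid or of $\Gamma$. By the strong maximum principle it then holds at a point of $\Gamma$. Lemma 4 makes all the walls parallel to $\tau$, so $m_-=m_+$.

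When $\lambda=-1$, the limit $k'\to m$ follows from Lemma 8. When $\lambda>-1$, the translates of $\psi$ along $\Gamma$ are locally bounded by (2.1), and their interfaces converge to a line of slope $m$. The convergence is $C^1$ by Lemma 3, or by interior estimates for harmonic functions if $\lambda=0$.

**Part 3.** At $A$, (2.1), (2.3) and (H4) give
$$cQ^2-C\le\lambda(Q)\le CQ^2. \tag{6.1}$$
If $Q_j\to Q>0$, Step 5 of Section 4 applies to the corresponding flows. It shows that every subsequential limit is a flow with flux $Q$. Uniqueness then gives continuity of $\lambda$.

Let $Q_1>Q_2$. By Lemma 7, either $\lambda(Q_1)>\lambda(Q_2)$ or both equal $-1$. Together with continuity and (6.1), this gives $Q_*$.

The flows $\psi_i/Q_i$ have flux $1$, speeds $1/Q_1<1/Q_2$, and jumps $\hat\lambda_i=\lambda(Q_i)/Q_i^2$. If $\hat\lambda_1\le\hat\lambda_2$, then $\hat\lambda_2\ge-Q_1^{-2}>-Q_2^{-2}$. Lemma 7 would make these flows equal, which is impossible. So $\lambda(Q)/Q^2$ increases strictly, and (6.1) shows that its limit is positive and finite.

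Finally, suppose $Q\le1$ and $\lambda(Q)\ge0$. Then (4.2), a Harnack chain and (H4) give $M(\psi^+,r)\ge c$ at $A$, for a fixed small $r$. Thus $0\le\lambda(Q)\le CQ^2-c$. This is impossible for small $Q$, so $\underline\lambda<0$. ∎

## 7. Proof of Theorem B

**Part 1.** Suppose that $\lambda=-1$. By Lemma 6, $\ell\to\infty$ along $\Gamma$. So $\ell$ attains a minimum $-t\le0$ on $\Gamma\cup\{A\}$, say at $z_0$. By (MP), $\psi^+\le(\ell+t)^+$. These functions cannot agree near $z_0$, since unique continuation would then make $\ell$ constant on $\Gamma$. Lemma 2 gives $M(\psi^+,r)<1$ for small $r$, contradicting (1.1).

**Part 2.** We construct a barrier with a parabolic end. Use the complex coordinate $\zeta=e^{-i\omega}(x+iy)$, so that $\ell=\operatorname{Im}\zeta$.

Choose a smooth function $\chi\ge0$, $\chi\not\equiv0$, supported in a compact interval of the negative real axis that lies strictly above $N$. Choose a smooth function $\eta$ that is zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1+\sqrt t$ for $t\ge1$. Let $g$ be holomorphic in the upper half-plane, with $g(0)=0$ and with $\operatorname{Im}g$ the Poisson integral of $\eta-K\chi$.

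The function $g$ is smooth up to the real axis. By reflection, $g-i\sqrt\zeta+\pi^{-1}\log\zeta$ is holomorphic at infinity. Hence
$$g'(\zeta)=\frac{i}{2\sqrt\zeta}-\frac1{\pi\zeta}+O(|\zeta|^{-2}),\qquad g''(\zeta)=O(|\zeta|^{-3/2}).$$
For $t\ge0$, the term $-K\chi$ contributes $-\frac K\pi\int\chi(t')(t-t')^{-2}dt'<0$ to $g'(t)$. For a fixed large $K$ we therefore have
$$\operatorname{Re}g'(t)\le-\frac c{1+t},\qquad|g'(t)|^2\le\frac C{1+t}\qquad(t\ge0).$$

Fix a small $\varepsilon>0$. Then $f=\zeta+\varepsilon g$ maps the half-plane conformally onto the region above a smooth Lipschitz graph $y=\gamma(x)$, with $\gamma(0)=0$ and $\gamma\ge n$ for $x\le0$. The function $u=\operatorname{Im}f^{-1}$ is one-sided, and $u=\ell+o(|z|)$ above the graph. On the graph, for $x\ge0$,
$$|\nabla u|^2\ge1+\frac{c_1}{1+x},\qquad\gamma-w\ge c\sqrt{1+x}.$$
Moreover $|\gamma''|\le C(1+|x|)^{-3/2}$. So at each such point there is a tangent disc above the graph, of radius $\rho=c_2\sqrt{1+x}$, whose concentric double lies above $W$. None of these constants depends on $Q$.

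Suppose that $\lambda(Q)>-1$. Then $\ell$ is bounded on $\Gamma$, so $t=\max_{x\ge0}(k-\gamma)\ge0$ is attained at some $x_0$. By (MP), $u(\cdot-te)\le\psi^+$. At the contact point, Lemma 2 gives
$$\lim_{r\to0}M(\psi^+,r)\ge1+\frac{c_1}{1+x_0}.$$
The function $\psi^-$ vanishes on the translated tangent disc. In the double of that disc it is subharmonic and at most $Q$. A logarithmic barrier and (H4) give $M(\psi^-,r)\le CQ^2/(1+x_0)$ for small $r$. Therefore
$$0<1+\lambda\le\frac{CQ^2-c_1}{1+x_0}.$$
It follows that $Q_*\ge\sqrt{c_1/C}>0$. ∎

## 8. Straight slots and sharpness

**Proof of Corollary C.** Rotate the axes by $\theta/2$. The walls become graphs with slopes $\pm\tan(\theta/2)$, and $a\sin\theta-b\cos\theta>0$ gives $w<s$. Also $\ell=0$ on $N$. Theorems A and B give all the assertions except the last two.

*The tangent at $A$.* Near $A$ the fluid occupies a sector of opening $\Theta=2\pi-\theta$. Open the sector with the power map of exponent $2\pi/\Theta$ and apply (R3). By conformal invariance,
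$$\iint_{B_r}|\nabla\psi^+|^2\iint_{B_r}|\nabla\psi^-|^2\le Cr^{8\pi/\Theta}=o(r^4).$$
So $M(\psi^+,r)M(\psi^-,r)\to0$.

If $\lambda<0$, it follows that $M(\psi^-,r)\to0$ and $M(\psi^+,r)\to-\lambda$. By Lemmas 1 and 5, the interfaces of $\psi(r\,\cdot)/r$ converge to the prolongation of $N$. By Lemma 3 they converge in $C^1$ near $x=1$. Hence $k'(x)$ tends to the slope of $N$ as $x\to0$. The case $\lambda>0$ is symmetric, with $S$ in place of $N$.

If $\lambda=0$, then $\psi$ is harmonic. As in [CD], map the sector to a half-plane and reflect oddly. The nodal arcs at the origin meet at equal angles, and exactly one enters the half-plane. So $\Gamma$ bisects the sector.

*The value of $\underline\lambda$.* By the slope bound, $0\le\ell\le h_Q:=b+Q/\sqrt{1+\lambda}$ on $\Gamma$. Thus (MP) gives
$$(\ell-h_Q)^+\le\psi^+\le\ell^+.$$

Let $b\le0$, and suppose $\underline\lambda>-1$. Then $0\le h_Q\to b$ as $Q\to0$, so $b=0$ and $\psi^+\to\ell^+$. For a fixed small $r$, Lemma 1 gives $\lambda=M(\psi^-,r)-M(\psi^+,r)\to-1$, a contradiction.

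Let $b>0$. The function $\ell-\psi^+$ is nonnegative and superharmonic in $\{\ell>0\}$. It is at least $b/2$ on a fixed disc beneath $W$. Hence $\psi^+\le(1-c)\ell^+$ near $A$, with $c\in(0,1)$ independent of $Q$. Lemma 2 gives $\lambda\ge-(1-c)^2$. ∎

**Proof of Proposition D.** Take
$$\Omega=\{y>\min(x^+,1)\tan\varepsilon\}\setminus\big([0,\infty)\times[1,2]\big).$$
Let $N$ be the negative axis, let $S$ be the rest of the lower boundary, and let $W$ be the boundary of the half-strip. Oriented with the flow, the walls have directions $0$, $\pi/2$, $\pi$ and $\pi+\varepsilon$.

Consider a solution with the usual wall values and with $\psi=y+o(|z|)$. Its two fluids are separated by a smooth curve $\Gamma$ from $A$ to infinity, on which (1.1) holds.

Near $A$, the domain is a sector of opening $\Theta=\pi-\varepsilon$. Extended by zero, $|\psi|$ is subharmonic there, so $|\psi|\le C|z|^{\pi/\Theta}$. Its Riesz mass in $B_r$ is therefore $o(r)$. On the other hand, $\Gamma\cap B_r$ has length at least $r$ and carries the density $|\nabla\psi^+|+|\nabla\psi^-|\ge\sqrt{|\lambda|}$. Hence $\lambda=0$, and $\psi$ is harmonic in $\Omega$.

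Expand $\psi$ at $A$ in the functions $r^{j\pi/\Theta}\sin(j\pi\varphi/\Theta)$, with $\varphi$ measured from one side of the sector. The first coefficient vanishes, because $\psi$ changes sign in every neighbourhood of $A$. If two fluxes $Q<Q'$ had solutions $\psi$ and $\psi'$, then $\psi-\psi'$ would be positive by (MP). Its first coefficient would then be positive, a contradiction. ∎
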